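\documentclass[12pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\NN{{\mathbb N}}
\newcommand\EE{{\mathbb E}}
\newcommand\one{{\mathbf 1}}
\newcommand\dd{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\Cr}{Cr}

\begin{document}
\title{A computer-free characterization of the pattern sums that force quasirandomness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan, Kr\'al', Noel, Pehova, Sharifzadeh and Volec proved that exactly ten sets of $4$-point permutations
have the property that the sum of their pattern densities forces quasirandomness.
Their proof uses flag algebra certificates and a computer enumeration.
We give a short proof in which every step can be checked by hand.
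An orthogonality argument yields exact formulas for the ten sums, and their signs can be read off from these formulas.
Conversely, perturbing the uniform measure inside one small square shows that
every set with the property is a union of cosets of the Klein four-group,
and a few explicit examples decide which unions can occur.
\end{abstract}

\section{Introduction}

The theory of quasirandomness studies simple conditions that make a large discrete structure resemble a random one.
It began with the results on graphs of R\"odl~\cite{Rod86}, Thomason~\cite{Tho87} and Chung, Graham and Wilson~\cite{ChuGW89},
and Cooper~\cite{Coo04} extended it to permutations, which are the subject of this paper.

Let $[k]=\{1,\ldots,k\}$, and let $S_k$ be the group of permutations of $[k]$.
We call its elements \emph{$k$-permutations} and write them as words $\pi(1)\ldots\pi(k)$.
For $\pi\in S_k$ and $\Pi\in S_n$ with $n\ge k$, the \emph{pattern density} $d(\pi,\Pi)$ is the proportion of
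the $k$-term subsequences of $\Pi$ whose terms are in the same relative order as those of $\pi$.
As usual, the orders of the permutations in a sequence $(\Pi_i)_{i\in\NN}$ are assumed to tend to infinity.
Such a sequence is \emph{quasirandom} if $d(\pi,\Pi_i)\to 1/k!$ for all $k\in\NN$ and $\pi\in S_k$.

Answering a question of Graham, Kr\'al' and Pikhurko~\cite{KraP13} showed that it suffices to check this condition for $k=4$.
Closely related results had been obtained in statistics by Hoeffding~\cite{Hoe48b} and Yanagimoto~\cite{Yan70}.
In fact, a single sum of densities is enough.
A set $S\subseteq S_4$ is \emph{$\Sigma$-forcing} if the quasirandom sequences are precisely those with
\[\lim_{i\to\infty}\sum_{\pi\in S}d(\pi,\Pi_i)=\frac{|S|}{24}.\]
One such set underlies the independence test of Bergsma and Dassios~\cite{BerD14}.
Chan, Kr\'al', Noel, Pehova, Sharifzadeh and Volec~\cite{ChaKNPSV20} found all of them.

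\begin{theorem}[\cite{ChaKNPSV20}]
\label{thm:main}
The $\Sigma$-forcing subsets of $S_4$ are exactly the sets
\begin{itemize}
\item $\{1234,1243,2134,2143,3412,3421,4312,4321\}$,
\item $\{1234,1432,2143,2341,3214,3412,4123,4321\}$,
\item $\{1324,1342,2413,2431,3124,3142,4213,4231\}$,
\item $\{1324,1423,2314,2413,3142,3241,4132,4231\}$,
\item $\{1234,1243,1432,2134,2143,2341,3214,3412,3421,4123,4312,4321\}$,
\end{itemize}
and the complements of these five sets.
\end{theorem}

Both directions of the proof in~\cite{ChaKNPSV20} rely on a computer.
The listed sets are handled by four flag algebra certificates obtained by semidefinite programming.
The other sets are excluded by an enumeration that leaves $145$ cases,
a computation of the eigenvalues of a $16\times 16$ Hessian matrix in each case, and
separate constructions for nine sets that survive this test.
Later work on forcing with few patterns~\cite{CruDN24,KraLN24} also uses computer calculations, and
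we are not aware of another proof of the whole theorem.

We prove Theorem~\ref{thm:main} by hand, assuming only the basic facts on permutation limits stated in Section~\ref{sec:notation}.
The proof is organized around the action of $S_4$ on the three ways of splitting four points into two pairs.
In Section~\ref{sec:forcing}, one orthogonality computation gives exact formulas for the first four sums in the theorem,
and the fifth is a linear combination of these and the square of Kendall's correlation coefficient.
In Section~\ref{sec:perturb}, we show that a $\Sigma$-forcing set is a union of cosets of the kernel of the action;
this replaces both the enumeration and the Hessian matrices.
There are just six cosets, and their unions are examined in Section~\ref{sec:examples}.
Theorem~\ref{thm:main} follows from Lemma~\ref{lm:sign} and Theorems~\ref{thm:positive} and~\ref{thm:only}.

Several ingredients come from earlier work.
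The intermediate value argument in Lemma~\ref{lm:sign},
the plan of perturbing the uniform measure to first and second order, and
the condition that the cover matrix is constant are from~\cite{ChaKNPSV20};
polynomials were used to encode first order perturbations by Kure\v{c}ka~\cite{Kur22}.
The orthogonality argument is an instance of Hoeffding's decomposition~\cite{Hoe48a}.
The first of the four formulas in Lemma~\ref{lm:four} is the known identity $\tau^*=12D+24R$ for the Bergsma--Dassios statistic,
see Yanagimoto~\cite{Yan70} and Drton, Han and Shi~\cite{DrtHS20};
Bergsma and Dassios~\cite{BerD26} recently used Hoeffding projections to extend it to distributions with ties.
Baringhaus and Gr\"ubel~\cite{BarG26} determined the second order behavior of all five sums at the uniform measure and
related it to the Cram\'er--von Mises and Watson statistics, whose kernels are the functions $g_a$ and $g_b$ below.
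Finally, Even-Zohar~\cite{Eve20} studied pattern densities through representations of the symmetric group,
and this viewpoint lies behind our use of cosets.

\section{Notation}
\label{sec:notation}

A \emph{permuton} is a Borel probability measure on $[0,1]^2$ whose two marginals are uniform.
The Lebesgue measure on $[0,1]^2$ is the \emph{uniform permuton} and is denoted by $\lambda$.
Almost surely, $k$ independent points sampled from a permuton $\mu$ share no coordinates.
The ranks of their heights, read from left to right, form a $k$-permutation called their \emph{pattern}, and
$d(\pi,\mu)$ is the probability that this pattern is $\pi$. In particular, $d(\pi,\lambda)=1/k!$.
A sequence $(\Pi_i)_{i\in\NN}$ \emph{converges} to $\mu$ if $d(\pi,\Pi_i)\to d(\pi,\mu)$ for every $\pi$.
We use three facts from~\cite{HopKMRS13}:
every sequence of permutations has a subsequence that converges to a permuton,
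every permuton is the limit of some sequence, and
a permuton is determined by its pattern densities.

For $S\subseteq S_4$, put
\[d(S,\mu)=\sum_{\pi\in S}d(\pi,\mu)\qquad\text{and}\qquad\Phi_S(\mu)=d(S,\mu)-\frac{|S|}{24}.\]
We call $S$ \emph{positive} if $\Phi_S(\mu)>0$ for every permuton $\mu\ne\lambda$.

\begin{lemma}
\label{lm:sign}
A set $S\subseteq S_4$ is $\Sigma$-forcing if and only if $S$ or its complement is positive.
\end{lemma}

\begin{proof}
By the three facts above, $S$ is $\Sigma$-forcing if and only if $\lambda$ is the only zero of $\Phi_S$.
Since $\Phi_{S_4\setminus S}=-\Phi_S$, it remains to find another zero when $\Phi_S(\mu_0)<0<\Phi_S(\mu_1)$ for some permutons $\mu_0$ and $\mu_1$.
Let $\mu_t$ consist of a scaled copy of $\mu_1$ of mass $t$ in $[0,t]^2$ and a scaled copy of $\mu_0$ of mass $1-t$ in $[t,1]^2$.
Then $\Phi_S(\mu_t)$ is a polynomial in $t$, so it vanishes at some $t\in(0,1)$, and $\mu_t\ne\lambda$.
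\end{proof}

Four linearly ordered points can be split into two pairs in three ways.
In terms of ranks, these \emph{pairings} are $12|34$, $13|24$ and $14|23$, and
we call them \emph{separated}, \emph{crossing} and \emph{nested}, respectively.
The group $S_4$ permutes the three pairings.
The kernel of this action is the Klein four-group $V_1$, and its cosets are as follows;
the last column will be used in Lemma~\ref{lm:twelve}.
\[
\begin{array}{c|c|c|c|r}
\text{coset} & \text{elements} & \text{image of }12|34 & \text{image of }13|24 & \kappa\\ \hline
V_1 & 1234,\ 2143,\ 3412,\ 4321 & \text{separated} & \text{crossing}  & 3\\
V_2 & 1243,\ 2134,\ 4312,\ 3421 & \text{separated} & \text{nested}    & 1\\
V_3 & 1432,\ 4123,\ 3214,\ 2341 & \text{nested}    & \text{crossing}  & -3\\
V_4 & 1324,\ 3142,\ 2413,\ 4231 & \text{crossing}  & \text{separated} & 1\\
V_5 & 1342,\ 3124,\ 4213,\ 2431 & \text{crossing}  & \text{nested}    & -1\\
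V_6 & 1423,\ 4132,\ 2314,\ 3241 & \text{nested}    & \text{separated} & -1
\end{array}
\]
For $J\subseteq[6]$, we set $V_J=\bigcup_{j\in J}V_j$ and $\Phi_J=\Phi_{V_J}$, and we omit braces and commas in subscripts.
The five sets in Theorem~\ref{thm:main} are $V_{12}$, $V_{13}$, $V_{45}$, $V_{46}$ and $V_{123}$, in this order.
By Lemma~\ref{lm:sign}, our task is to show that the positive sets are exactly
$V_{12}$, $V_{13}$, $V_{123}$, $V_{1235}$ and $V_{1236}$.

\section{$\Sigma$-forcing sets}
\label{sec:forcing}

In this section, we express the five sums in terms of the distribution function of a permuton.
We begin with two identities for four distinct numbers $x_1,\ldots,x_4\in[0,1]$.
Let $\Sep(x)$ and $\Cr(x)$ be the indicators that the pairing $\{x_1,x_2\},\{x_3,x_4\}$ is separated and crossing, respectively.
Consider the kernels
\[a(s,x)=\one[x<s]-s\qquad\text{and}\qquad b(s,x)=a(s,x)+x-\tfrac12=a(s,x)-\int_0^1a(s',x)\dd s'.\]
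Both integrate to zero over $x$. The kernel $b$ also integrates to zero over $s$, and $b(s,x)=-b(x,s)$ for $s\ne x$.
For $k\in\{a,b\}$, let $g_k(x,x')=\int_0^1k(s,x)k(s,x')\dd s$, and define
\begin{align*}
\Omega_k(x)&=\sum_{i=1}^4k(x_i,x_{i'})k(x_i,x_{i''})-\sum_{i=1}^2\sum_{j=3}^4g_k(x_i,x_j),\\
\Theta(x)&=b(x_1,x_3)b(x_2,x_4)+b(x_1,x_4)b(x_2,x_3),
\end{align*}
where $\{i',i''\}$ is whichever of $\{1,2\}$ and $\{3,4\}$ does not contain $i$.

\begin{lemma}
\label{lm:pointwise}
We have $\Sep-\frac13=\Omega_a$ and $\Cr-\frac13=2\Theta-2\Omega_b$.
\end{lemma}

\begin{proof}
Integration gives, for $x\ne x'$,
\begin{align*}
g_a(x,x')&=\tfrac13-\max\{x,x'\}+\tfrac12(x^2+x'^2),\\
g_b(x,x')&=g_a(x,x')-(x-\tfrac12)(x'-\tfrac12)=\tfrac12b(x,x')^2-\tfrac1{24}.
\end{align*}
The number of indices $i$ such that $x_i$ exceeds both $x_{i'}$ and $x_{i''}$ is $1+\Sep(x)$.
The indicator that $i$ is such an index equals
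\[a(x_i,x_{i'})a(x_i,x_{i''})+x_i\bigl(\one[x_{i'}<x_i]+\one[x_{i''}<x_i]\bigr)-x_i^2.\]
Summing over $i$, we obtain
\[1+\Sep(x)=\sum_{i=1}^4a(x_i,x_{i'})a(x_i,x_{i''})+\sum_{i=1}^2\sum_{j=3}^4\Bigl(\max\{x_i,x_j\}-\frac{x_i^2+x_j^2}{2}\Bigr)=\Omega_a(x)+\frac43.\]

Next, let $L=b(x_1,x_3)-b(x_1,x_4)-b(x_2,x_3)+b(x_2,x_4)$.
The linear parts of the four terms cancel, so $L=\pm1$ if exactly one of $x_1$ and $x_2$ lies between $x_3$ and $x_4$, and $L=0$ otherwise.
Using the antisymmetry of $b$ and $b^2=2g_b+\frac1{12}$, we get
\[\Cr(x)=L^2=\sum_{i=1}^2\sum_{j=3}^4b(x_i,x_j)^2-2\sum_{i=1}^4b(x_i,x_{i'})b(x_i,x_{i''})+2\Theta(x)
=\frac13-2\Omega_b(x)+2\Theta(x).\qedhere\]
\end{proof}

Now fix a permuton $\mu$, and let $(x_i,y_i)$, $i\in[4]$, be independent points sampled from it.
Consider the continuous function
\[u(s,t)=\mu([0,s]\times[0,t])-st=\int a(s,x)a(t,y)\dd\mu(x,y).\]
We decompose it as $u(s,t)=w(s,t)+\alpha(s)+\beta(t)+\gamma$, where
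\[\gamma=\int u\dd\lambda,\qquad\alpha(s)=\int_0^1u(s,t)\dd t-\gamma,\qquad\beta(t)=\int_0^1u(s,t)\dd s-\gamma.\]
Thus $\alpha$ and $\beta$ have mean zero, and $w$ has mean zero on every horizontal and vertical line.
We view $\alpha$, $\beta$ and $\gamma$ as functions on $[0,1]^2$.
For $k,\ell\in\{a,b\}$, let $u_{k\ell}(s,t)=\int k(s,x)\ell(t,y)\dd\mu(x,y)$.
Replacing $a$ with $b$ subtracts the average over the corresponding variable, so
\begin{equation}
\label{eq:ukl}
u_{aa}=u,\qquad u_{ab}=w+\beta,\qquad u_{ba}=w+\alpha,\qquad u_{bb}=w.
\end{equation}
We write $\|\cdot\|_\mu$ and $\|\cdot\|_\lambda$ for the norms of $L^2(\mu)$ and $L^2(\lambda)$.
The symbols $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu+2\lambda)$, so that $\|f\|^2=\|f\|_\mu^2+2\|f\|_\lambda^2$.
Finally, let
\[m=\int w\dd\mu,\qquad\rho=\int\alpha\beta\dd\mu,\qquad K=\EE\,w(x_1,y_2)w(x_2,y_1).\]
Each of the points $(x_1,y_2)$ and $(x_2,y_1)$ has distribution $\lambda$, so the Cauchy--Schwarz inequality gives
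\begin{equation}
\label{eq:K}
|K|\le\|w\|_\lambda^2.
\end{equation}

\begin{lemma}
\label{lm:four}
Every permuton $\mu$ satisfies
\begin{align*}
\Phi_{12}(\mu)&=12\|u\|^2, & \Phi_{45}(\mu)&=-24\|w+\beta\|^2,\\
\Phi_{13}(\mu)&=48\|w\|^2+24(m^2+K), & \Phi_{46}(\mu)&=-24\|w+\alpha\|^2.
\end{align*}
\end{lemma}

\begin{proof}
The pattern of the four points is in $V_{12}$ if and only if
the pairing that is separated horizontally is also separated vertically.
Given the unlabelled points, the pairing defined by the labels $\{1,2\},\{3,4\}$ is equally likely to be any of the three.
Hence $d(V_{12},\mu)=3\,\EE\Sep(x)\Sep(y)$, that is,
\begin{equation}
\label{eq:cov}
\Phi_{12}(\mu)=3\,\EE\bigl(\Sep(x)-\tfrac13\bigr)\bigl(\Sep(y)-\tfrac13\bigr).
\end{equation}
The same holds for $\Phi_{13}$, $\Phi_{45}$ and $\Phi_{46}$ with $(\Sep,\Sep)$ replaced by $(\Cr,\Cr)$, $(\Sep,\Cr)$ and $(\Cr,\Sep)$, respectively.

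Call a function of several variables \emph{centered} if its integral over each single variable is zero.
A centered function of $(x_i)_{i\in I}$ and a centered function of $(y_i)_{i\in I'}$ are orthogonal whenever $I\ne I'$.
Indeed, we can integrate first over a point whose index belongs to only one of $I$ and $I'$, and use that $\mu$ has uniform marginals.

The function $\Theta$ is centered in all four variables. Moreover,
\begin{align*}
\Omega_k(x)={}&\sum_{i=1}^4\bigl[k(x_i,x_{i'})k(x_i,x_{i''})-g_k(x_{i'},x_{i''})\bigr]\\
&+2g_k(x_1,x_2)+2g_k(x_3,x_4)-\sum_{i=1}^2\sum_{j=3}^4g_k(x_i,x_j)
\end{align*}
is a sum of ten centered functions, one for each triple and one for each pair of indices.
So $\Theta(x)$ is orthogonal to $\Omega_\ell(y)$, $\Omega_k(x)$ is orthogonal to $\Theta(y)$, and
only terms with the same index set contribute to $\EE\,\Omega_k(x)\Omega_\ell(y)$.
Integrating over the third and fourth points gives
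\begin{align*}
\EE\,k(x_1,x_3)k(x_1,x_4)\ell(y_1,y_3)\ell(y_1,y_4)&=\|u_{k\ell}\|_\mu^2,\\
\EE\,g_k(x_3,x_4)g_\ell(y_3,y_4)&=\|u_{k\ell}\|_\lambda^2.
\end{align*}
Since $k(x_1,x_3)k(x_1,x_4)$ integrates over $x_1$ to $g_k(x_3,x_4)$, and likewise for $\ell$,
each triple contributes $\|u_{k\ell}\|_\mu^2-\|u_{k\ell}\|_\lambda^2$.
The squares of the coefficients of the six pairs sum to $12$. Therefore
\[\EE\,\Omega_k(x)\Omega_\ell(y)=4\bigl(\|u_{k\ell}\|_\mu^2-\|u_{k\ell}\|_\lambda^2\bigr)+12\|u_{k\ell}\|_\lambda^2=4\|u_{k\ell}\|^2.\]
Integrating over the third and fourth points once more, we obtain
\[\EE\,\Theta(x)\Theta(y)=2\,\EE\,w(x_1,y_1)w(x_2,y_2)+2\,\EE\,w(x_1,y_2)w(x_2,y_1)=2m^2+2K.\]
The four formulas follow by substituting Lemma~\ref{lm:pointwise} into \eqref{eq:cov} and its analogues, and using \eqref{eq:ukl}.
\end{proof}

We next deduce a formula for the set with twelve elements.

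\begin{lemma}
\label{lm:twelve}
Every permuton $\mu$ satisfies
\begin{align}
\tfrac1{12}\Phi_{123}(\mu)
&=3\|w\|^2+2\langle w,\alpha+\beta\rangle+\|\alpha\|^2+\|\beta\|^2+6\rho-2\gamma m+\gamma^2+2K\label{eq:expanded}\\
&=\|w+\alpha+\beta\|_\mu^2+\|w-\gamma\|_\mu^2+\|w\|_\mu^2+2\|\alpha+\beta\|_\mu^2+6\|w\|_\lambda^2+2K.\label{eq:squares}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau=\EE\sgn(x_1-x_2)\sgn(y_1-y_2)$ be Kendall's coefficient. The identity
\[\tfrac12\sgn(x_1-x_2)=b(x_1,x_2)+(x_1-\tfrac12)-(x_2-\tfrac12)\]
is a decomposition into centered functions, and $\gamma=\int(x-\frac12)(y-\frac12)\dd\mu$. Hence $\tau=4(m+2\gamma)$.

On the other hand, $\tau^2$ is the expectation of $\sgn(x_1-x_2)\sgn(y_1-y_2)\sgn(x_3-x_4)\sgn(y_3-y_4)$.
Given that the pattern of the four points is $pqrs$, this product has mean $\kappa/3$, where
\[\kappa=\sgn\bigl((q-p)(s-r)\bigr)+\sgn\bigl((r-p)(s-q)\bigr)+\sgn\bigl((s-p)(r-q)\bigr).\]
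The value of $\kappa$ is the same for $pqrs$, $qpsr$, $rspq$ and $srqp$, and it is listed in the table of cosets.
Since the listed values sum to zero, $3\tau^2=3\Phi_1+\Phi_2-3\Phi_3+\Phi_4-\Phi_5-\Phi_6$.
Together with $\Phi_1+\cdots+\Phi_6=0$, this gives
\[\Phi_{123}=3\Phi_{12}+\Phi_{13}+\Phi_{45}+\Phi_{46}-\tfrac32\tau^2.\]
By Lemma~\ref{lm:four},
\[\tfrac1{12}\Phi_{123}(\mu)=3\|u\|^2+4\|w\|^2-2\|w+\alpha\|^2-2\|w+\beta\|^2+2m^2+2K-2(m+2\gamma)^2.\]
The functions $w$, $\alpha$, $\beta$ and $\gamma$ are pairwise orthogonal in $L^2(\lambda)$, and $\int\alpha\dd\mu=\int\beta\dd\mu=0$, so
\begin{equation}
\label{eq:u}
\|u\|^2=\|w\|^2+2\langle w,\alpha+\beta\rangle+\|\alpha\|^2+\|\beta\|^2+2\rho+2\gamma m+3\gamma^2.
\end{equation}
Substituting this yields \eqref{eq:expanded}.
For \eqref{eq:squares}, note that $\langle w,\alpha+\beta\rangle=\int w(\alpha+\beta)\dd\mu$, and that
$\|\alpha\|^2+\|\beta\|^2+6\rho=3\|\alpha+\beta\|_\mu^2$ because $\mu$ and $\lambda$ have the same marginals.
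\end{proof}

The first half of Theorem~\ref{thm:main} is now immediate.

\begin{theorem}
\label{thm:positive}
The sets $V_{12}$, $V_{13}$, $V_{123}$, $V_{1235}$ and $V_{1236}$ are positive.
\end{theorem}

\begin{proof}
Let $S$ be one of these sets, and recall that $\Phi_{1235}=-\Phi_{46}$ and $\Phi_{1236}=-\Phi_{45}$.
Since $w$ is orthogonal to $\alpha$, $\beta$ and $\gamma$ in $L^2(\lambda)$,
Lemmas~\ref{lm:four} and~\ref{lm:twelve} and the bound \eqref{eq:K} give $\Phi_S(\mu)\ge24\|w\|_\lambda^2$.
If $\|w\|_\lambda=0$, then $w=0$ by continuity, and so $u(s,t)=\alpha(s)+\beta(t)+\gamma$.
As $u$ vanishes on both axes, we get $u(s,t)=u(s,t)-u(s,0)-u(0,t)+u(0,0)=0$, i.e., $\mu=\lambda$.
\end{proof}

\section{Perturbations of the uniform permuton}
\label{sec:perturb}

Our next aim is to show that every positive set is a union of cosets.
Given $S\subseteq S_4$ and $i,i',j,j'\in[4]$, define
\begin{align*}
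C(i;j)&=|\{\pi\in S:\pi(i)=j\}|,\\
D(i,i';j,j')&=|\{\pi\in S:\pi(i)=j,\ \pi(i')=j'\}|-|\{\pi\in S:\pi(i)=j',\ \pi(i')=j\}|.
\end{align*}
Up to transposition, $C$ is the cover matrix of~\cite{ChaKNPSV20}.

\begin{lemma}
\label{lm:local}
If $S$ is positive, then $C$ is constant and $D(i,i+1;j,j+1)=0$ for all $i,j\in[3]$.
\end{lemma}

\begin{proof}
For points $z,z'\in[0,1]^2$, let $f_1(z)$ be the probability that $z$ and three independent uniform points have their pattern in $S$, and
let $f_2(z,z')$ be the corresponding probability for $z$, $z'$ and two independent uniform points.
If $\lambda+\nu$ is a permuton and the signed measure $\nu$ has total variation $\delta$,
then expanding the product measure $(\lambda+\nu)^4$ gives
\begin{equation}
\label{eq:taylor}
\Phi_S(\lambda+\nu)=4\int f_1\dd\nu+6\iint f_2\dd\nu\dd\nu+O(\delta^3).
\end{equation}
For $i\in[r+1]$, let $B_{r,i}(x)=\binom{r}{i-1}x^{i-1}(1-x)^{r+1-i}$ be the probability that
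exactly $i-1$ out of $r$ independent uniform numbers are below $x$.
For fixed $r$, these Bernstein polynomials are linearly independent, sum to $1$, and have integral $1/(r+1)$ each.

We start with the linear term. We have
\[f_1(x,y)=\frac16\sum_{i,j\in[4]}C(i;j)B_{3,i}(x)B_{3,j}(y).\]
All rows and columns of $C$ sum to $|S|$, so $h=f_1-|S|/24$ has mean zero on every horizontal and vertical line.
For small $\varepsilon>0$, the function $1-\varepsilon h$ is therefore the density of a permuton,
at which $\Phi_S$ equals $-4\varepsilon\|h\|_\lambda^2+O(\varepsilon^2)$ by \eqref{eq:taylor}.
Since $S$ is positive, $h=0$.
Thus $C$ is constant by linear independence, and the linear term in \eqref{eq:taylor} vanishes for every permuton.

Now fix $(x,y)\in(0,1)^2$ and consider the square $Q=[x,x+\varepsilon]\times[y,y+\varepsilon]$ for small $\varepsilon>0$.
Let $\mu^+$ be the permuton obtained from $\lambda$ by removing the mass $\varepsilon^2$ from $Q$ and
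spreading it uniformly along the increasing diagonal of $Q$. Define $\mu^-$ in the same way with the decreasing diagonal.
With probability $1-O(\varepsilon)$, two uniform points avoid the horizontal and vertical strips through $Q$.
Hence, for $z,z'\in Q$, the value $f_2(z,z')$ is $A^++O(\varepsilon)$ if the pair $z,z'$ is increasing and $A^-+O(\varepsilon)$ if it is decreasing, where
\begin{align*}
A^+&=\frac12\sum_{i,j\in[3]}|\{\pi\in S:\pi(i)=j,\ \pi(i+1)=j+1\}|\,B_{2,i}(x)B_{2,j}(y),\\
A^-&=\frac12\sum_{i,j\in[3]}|\{\pi\in S:\pi(i)=j+1,\ \pi(i+1)=j\}|\,B_{2,i}(x)B_{2,j}(y).
\end{align*}
Two random points of $Q$ form an increasing pair with probability $1$ if both are taken from the increasing diagonal,
$2/3$ if one is taken from this diagonal and the other is uniform, and $1/2$ if both are uniform.
So, for $\nu=\mu^+-\lambda$, the measure $\nu\times\nu$ gives the increasing pairs mass $\varepsilon^4(1-\frac43+\frac12)=\varepsilon^4/6$,
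and it gives the decreasing pairs mass $-\varepsilon^4/6$.
The signs are reversed for $\mu^-$. By \eqref{eq:taylor},
\[\Phi_S(\mu^\pm)=\pm\varepsilon^4(A^+-A^-)+O(\varepsilon^5).\]
Both values are positive for all small $\varepsilon$, so $A^+=A^-$.
As $(x,y)$ was arbitrary, linear independence yields $D(i,i+1;j,j+1)=0$ for all $i,j\in[3]$.
\end{proof}

These linear conditions force the coset structure.

\begin{theorem}
\label{thm:cosets}
Every positive set is equal to $V_J$ for some $J\subseteq[6]$.
\end{theorem}

\begin{proof}
Let $S$ be positive. We first show that $D$ is identically zero.
Observe that an antisymmetric $4\times4$ matrix $M$ with zero row sums and $M_{12}=M_{23}=M_{34}=0$ is zero:
its second, third and first rows give $M_{24}=0$, $M_{13}=0$ and $M_{14}=0$ in turn.
The function $D$ is antisymmetric in $(i,i')$ and in $(j,j')$, and Lemma~\ref{lm:local} gives
\[\sum_{i'}D(i,i';j,j')=C(i;j)-C(i;j')=0,\qquad\sum_{j'}D(i,i';j,j')=C(i;j)-C(i';j)=0.\]
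Applying the observation in $(i,i')$ shows that $D(i,i';j,j+1)=0$ for all $i,i'\in[4]$ and $j\in[3]$.
Applying it in $(j,j')$ then shows that $D=0$.

For $\theta\in S_4$, let $\chi(\theta)$ be the number of pairs of fixed points of $\theta$ minus the number of its $2$-cycles.
This is $6$ for the identity, $-2$ for the other three elements of $V_1$, and $0$ for transpositions, $3$-cycles and $4$-cycles.
For every $\sigma\in S$, we therefore have
\[0=\sum_{i<i'}D\bigl(i,i';\sigma(i),\sigma(i')\bigr)=\sum_{\pi\in S}\chi(\sigma^{-1}\pi)=6-2\bigl(|S\cap\sigma V_1|-1\bigr).\]
Hence $S$ contains the whole coset $\sigma V_1$.
\end{proof}

\section{Non-$\Sigma$-forcing sets}
\label{sec:examples}

It remains to rule out the other unions of cosets.
Two of them require the formulas from Section~\ref{sec:forcing}, and one construction deals with both.

\begin{lemma}
\label{lm:two}
Neither $V_1$ nor $V_{1234}$ is positive.
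\end{lemma}

\begin{proof}
We have $\Phi_1=\Phi_{12}+\Phi_{13}-\Phi_{123}$ and $\Phi_{1234}=2\Phi_{123}+\Phi_{45}+\Phi_{46}$.
By Lemma~\ref{lm:four}, \eqref{eq:expanded} and \eqref{eq:u},
\begin{equation}
\label{eq:two}
\begin{aligned}
\Phi_1(\mu)&=24\bigl(\|w\|^2+(m+\gamma)^2-2\rho\bigr),\\
\Phi_{1234}(\mu)&=24\bigl(\|w\|^2+2K+\gamma^2-2\gamma m+6\rho\bigr).
\end{aligned}
\end{equation}
We construct permutons for which $\rho$ has a prescribed sign and dominates all the other terms.

Let $n$ be a large integer, let $N=2\pi n^2$ (here $\pi$ is the usual constant), and set
\[\varphi(x)=\frac{\sin Nx}{N},\qquad\psi(x)=\frac{1-\cos Nx}{N},\qquad\eta(x)=\min\Bigl\{x,1-x,\frac1n\Bigr\}.\]
These functions vanish at $0$ and $1$, and their derivatives are at most $1$ in absolute value.
So, for either choice of the sign,
\[1+\tfrac13\bigl(\varphi'(x)\eta'(y)+\eta'(x)\varphi'(y)\pm\psi'(x)\psi'(y)\bigr)\]
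is the density of a permuton $\mu$ with $\mu\le2\lambda$ and
\[u(s,t)=\tfrac13\bigl(\varphi(s)\eta(t)+\eta(s)\varphi(t)\pm\psi(s)\psi(t)\bigr).\]
Both $\varphi$ and $\psi$ are $O(n^{-2})$, and $\int_0^1\varphi=0$ and $\int_0^1\eta=n^{-1}-n^{-2}$.
Hence, uniformly in $s$ and $t$,
\[\gamma=O(n^{-4}),\qquad\alpha(s)=\frac{\varphi(s)}{3n}+O(n^{-4}),\qquad\beta(t)=\frac{\varphi(t)}{3n}+O(n^{-4}).\]
It follows that $w$ is $O(n^{-3})$ everywhere and $O(n^{-4})$ on $[1/n,1-1/n]^2$, where $\eta(s)=\eta(t)=1/n$.
The complement of this square has area at most $4/n$, so $\|w\|_\lambda^2=O(n^{-7})$.
Since $m^2\le\|w\|_\mu^2\le2\|w\|_\lambda^2$ and \eqref{eq:K} holds, all terms in \eqref{eq:two} that do not involve $\rho$ are $O(n^{-7})$.
On the other hand, $\int_0^1\varphi=\int_0^1\varphi\varphi'=0$ and $\int_0^1\varphi\psi'=1/(2N)$, which gives
\[\rho=\frac{1}{9n^2}\int\varphi(x)\varphi(y)\dd\mu(x,y)+O(n^{-7})=\pm\frac{1}{108n^2N^2}+O(n^{-7}).\]
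The main term has order $n^{-6}$.
Thus, for large $n$, the plus sign gives $\Phi_1(\mu)<0$ and the minus sign gives $\Phi_{1234}(\mu)<0$.
\end{proof}

All remaining sets are excluded by permutons supported on at most three line segments.

\begin{theorem}
\label{thm:only}
Every positive set is one of $V_{12}$, $V_{13}$, $V_{123}$, $V_{1235}$ and $V_{1236}$.
\end{theorem}

\begin{proof}
Consider the following five non-uniform permutons, each given as the distribution of a point determined by a uniform $x\in[0,1]$.
Here $T(x)=\min\{2x,2-2x\}$, and $R(x)$ equals $1-x$ on $[1/4,3/4]$ and $x$ elsewhere.
The table lists the values $16\,d(V_j,\mu_i)$.
\[
\begin{array}{c|l|cccccc}
 & \text{point} & V_1&V_2&V_3&V_4&V_5&V_6\\ \hline
\mu_1 & (x,x)                    & 16&0&0&0&0&0\\
\mu_2 & (x,\ x+1/2\bmod 1)       & 8&0&8&0&0&0\\
\mu_3 & (x,T(x))                 & 4&4&4&0&4&0\\
\mu_4 & (T(x),x)                 & 4&4&4&0&0&4\\
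\mu_5 & (x,R(x))                 & 6&3&4&3&0&0
\end{array}
\]
The first row is clear.
For $\mu_2$, the pattern is $1234$ or $3412$ if the left half contains an even number of the four points, and $2341$ or $4123$ otherwise.
For $\mu_3$, each of the three lowest points lies to the left or to the right of the highest one, independently and with equal probability.
So the patterns $1234$, $4321$, $1243$, $3421$, $1432$, $2341$, $1342$ and $2431$ have probability $1/8$ each.
Passing to $\mu_4$ inverts the patterns, which exchanges $V_5$ and $V_6$ and preserves the other cosets.
For $\mu_5$, exactly $k$ points lie on the middle segment with probability $\binom4k/16$.
The pattern is $1234$ if $k\le1$, it is $4321$ if $k=4$, and it is $1432$ or $3214$ if $k=3$.
If $k=2$, then it is $1324$ with probability $1/2$, and $1243$ or $2134$ otherwise.

By Theorem~\ref{thm:cosets}, a positive set has the form $V_J$, and $d(V_J,\mu_i)>|J|/6$ for every $i\in[5]$.
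The permuton $\mu_1$ shows that $1\in J$.

Suppose first that $3\notin J$. Then $\mu_2$ gives $1/2>|J|/6$, so $|J|\le2$.
The permutons $\mu_3$ and $\mu_4$ exclude $\{1,4\}$, $\{1,5\}$ and $\{1,6\}$, and Lemma~\ref{lm:two} excludes $\{1\}$.
Hence $J=\{1,2\}$.

Suppose now that $3\in J$. If $J$ contained both $5$ and $6$, then its complement would be a subset of $\{2,4\}$.
Since $d(V_2,\mu_5)=d(V_4,\mu_5)=3/16>1/6$, this would give $\Phi_J(\mu_5)\le0$.
So $J$ misses $5$ or $6$. Let $\mu=\mu_3$ if $5\notin J$, and $\mu=\mu_4$ otherwise.
If $2\notin J$, then $d(V_J,\mu)=1/2$, so $|J|\le2$ and $J=\{1,3\}$.
If $2\in J$, then $d(V_J,\mu)=3/4$, so $|J|\le4$.
Lemma~\ref{lm:two} excludes $\{1,2,3,4\}$, which leaves $\{1,2,3\}$, $\{1,2,3,5\}$ and $\{1,2,3,6\}$.
\end{proof}

The complements of $V_{1236}$ and $V_{1235}$ are $V_{45}$ and $V_{46}$.
Lemma~\ref{lm:sign} and Theorems~\ref{thm:positive} and~\ref{thm:only} thus show that
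the $\Sigma$-forcing sets are exactly $V_{12}$, $V_{13}$, $V_{45}$, $V_{46}$, $V_{123}$ and their complements,
which completes the proof of Theorem~\ref{thm:main}.

\end{document}
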